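\documentclass[a4paper,reqno]{amsart}
\usepackage{enumerate,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Spa{{\mathcal Y}}
\newcommand\Tma{T_{\mathrm{max}}}
\newcommand\jx{\langle x\rangle}
\newcommand\ep{\varepsilon}
\newcommand\Step[1]{\par\medskip\noindent{\sc Step~#1.}\quad}

\begin{document}

\title[Dissipative Schr\"odinger equation]{Asymptotic behavior for a dissipative Schr\"odinger equation in the whole subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\partial_t u=i\Delta u+\lambda|u|^\alpha u$ on $\R^N$, where $\Re\lambda<0$. For every $0<\alpha<\frac2N$ and a class of arbitrarily large, nonvanishing, oscillating initial values, we prove that the solution equals an explicit profile up to a relative error $O(1/t)$, uniformly in space. The exact decay rates in $L^\infty$ and $L^2$ follow. Such a description was known, with a weaker error estimate, for $\alpha>\frac2{N+2}$. For slowly decaying initial values, we also obtain the asymptotics in $L^2$ without assuming that the initial value is nonvanishing or that its oscillation is large.
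\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the large-time behavior of the solutions of
\begin{equation}\label{NLS}
\partial_t u=i\Delta u+\lambda|u|^\alpha u,\qquad u(0,x)=u_0(x),
\end{equation}
on $\R^N$, $N\ge1$, where $\lambda\in\C$ and
\begin{equation}\label{ass}
\Re\lambda<0,\qquad 0<\alpha<\frac2N .
\end{equation}
This is a complex Ginzburg-Landau equation in which only the nonlinear term dissipates. It is globally well posed in $L^2(\R^N)$, see Proposition~\ref{GWP}.

When $\alpha>\frac2N$, many solutions scatter~\cite{CW,CN1}. When $\alpha=\frac2N$, dissipation produces an additional logarithmic decay~\cite{Shi,CN2}. For $\alpha<\frac2N$ close to $\frac2N$, the decay $\|u(t)\|_{L^\infty}\lesssim t^{-1/\alpha}$ is known for small data if $N\le3$~\cite{HLN2}, and for large data if $N=1$ and $\alpha|\Im\lambda|\le2\sqrt{\alpha+1}\,|\Re\lambda|$~\cite{KSh,LZ}. If $u_0$ belongs to $\Sigma=H^1(\R^N)\cap L^2(\R^N,|x|^2dx)$, the upper bound
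\begin{equation}\label{KMS}
\|u(t)\|_{L^2}\lesssim t^{-(\frac1\alpha-\frac N2)\frac2{N+2}}
\end{equation}
is now known under~\eqref{ass} alone~\cite{HLN1,GKS,KMS}. The optimality of $L^2$ decay estimates is discussed in~\cite{KSa}.

Cazenave and Han~\cite{CH} obtained the asymptotic profile and the exact decay rates in every dimension, for $u_0=e^{ib|x|^2/4}v_0$ with $b$ large and $v_0$ smooth and nonvanishing. They require $\alpha$ to be close to $\frac2N$, in a way which depends on $v_0$. Cazenave, Han and Naumkin~\cite{CHN} replaced this requirement by $\alpha>\frac2{N+2}$, for data whose regularity and decay are large in terms of $\alpha$ and $\lambda$. They left open whether a lower bound on $\alpha$ is necessary~\cite[Remark~1.2~(vi)]{CHN}.

We show here that no lower bound is needed, and that the function space can be chosen independently of $\alpha$ and $\lambda$. Fix a real number $n$ and an integer $m$ with
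\begin{equation}\label{nm}
n>\frac N2,\qquad m>\frac N2+4 .
\end{equation}
Let $\ell$ be the smallest integer $\ge n$, let $n_j=\max\{n-j,0\}$, and let $\jx=(1+|x|^2)^{1/2}$. We denote by $\Spa$ the Banach space of all $v\in H^{m+\ell}(\R^N)$ for which
\begin{equation}\label{defY}
\|v\|_\Spa=\|\jx^nv\|_{L^\infty}+\sum_{j=0}^\ell\|\jx^{n_j}\nabla^{m+j}v\|_{L^2}<\infty .
\end{equation}
Here $\nabla^kv$ is the array of the derivatives of order $k$. Next, we set
\begin{equation}\label{const}
\kappa=1-\frac{N\alpha}2\in(0,1),\qquad\mu=\frac{\Im\lambda}{\Re\lambda},\qquad
\nu=\Bigl(\frac1\alpha-\frac N2\Bigr)\Bigl(1-\frac N{2n}\Bigr),
\end{equation}
and, for $A\ge0$, $\zeta\in\C$ and $b>0$,
\begin{equation}\label{Phi}
\Phi(A,\zeta)=\zeta\,(1+A|\zeta|^\alpha)^{-\frac{1+i\mu}\alpha},\qquad
\mathcal G(t)=\frac{\alpha|\Re\lambda|}{b\kappa}\bigl[(1+bt)^\kappa-1\bigr].
\end{equation}
The profile associated with a function $\omega:\R^N\to\C$ is
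\begin{equation}\label{profile}
z_\omega(t,x)=(1+bt)^{-\frac N2}e^{i\frac{b|x|^2}{4(1+bt)}}\,\Phi\Bigl(\mathcal G(t),\omega\Bigl(\frac x{1+bt}\Bigr)\Bigr).
\end{equation}

\begin{thm}\label{T1}
Assume~\eqref{ass} and~\eqref{nm}, and let $K\ge1$. There exist $b_1,C>0$, depending only on $N,\alpha,\lambda,n,m,K$, such that the following holds. Let $b\ge b_1$, let $v_0\in\Spa$ satisfy
\begin{equation}\label{IV}
\|v_0\|_\Spa\le K,\qquad\inf_{x\in\R^N}\jx^n|v_0(x)|\ge\frac1K,
\end{equation}
and let $u$ be the solution of~\eqref{NLS} with $u_0=e^{ib|x|^2/4}v_0$. Then there is a continuous function $\omega_0$, with $|\omega_0/v_0-1|\le C/b$ and $\omega_0(x)/v_0(x)\to1$ as $|x|\to\infty$, such that
\begin{equation}\label{main}
|u(t,x)-z_{\omega_0}(t,x)|\le\frac C{b(1+bt)}\,|z_{\omega_0}(t,x)|,\qquad t\ge0,\ x\in\R^N .
\end{equation}
Moreover,
\begin{gather}
\lim_{t\to\infty}t\|u(t)\|_{L^\infty}^\alpha=\frac{2-N\alpha}{2\alpha|\Re\lambda|},\label{Linf}\\
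0<\liminf_{t\to\infty}t^\nu\|u(t)\|_{L^2}\le\limsup_{t\to\infty}t^\nu\|u(t)\|_{L^2}<\infty.\label{L2}
\end{gather}
If in addition $|x|^n|v_0(x)|\to c$ as $|x|\to\infty$, then
\begin{equation}\label{L2lim}
\lim_{t\to\infty}\mathcal G(t)^{\frac{2n-N}{n\alpha}}\|u(t)\|_{L^2}^2=c^{\frac Nn}\int_{\R^N}(1+|y|^{n\alpha})^{-\frac2\alpha}dy .
\end{equation}
\end{thm}

\begin{rem}
We compare Theorem~\ref{T1} with the earlier results.
\begin{enumerate}[{\rm(i)}]
\item The space $\mathcal X$ of~\cite{CH,CHN}, with weight exponent $n$ and maximal order of derivation $J$, is embedded in $\Spa$ with $m=J-n$, and~\eqref{nm} then holds. Theorem~\ref{T1} therefore covers all the functions $v_0$ allowed in these papers, now for every $\alpha\in(0,\frac2N)$. The proof also shows that, given any $\alpha_0>0$, $b_1$ and $C$ can be chosen independent of $\alpha\in[\alpha_0,\frac2N)$.

\item The profile is that of~\cite[Proposition~4.1]{CH}, with $1+f_0=|v_0/\omega_0|^\alpha$. By~\eqref{main}, the difference $u-z_{\omega_0}$ is $O(t^{-1-\nu})$ in $L^2$ and $O(t^{-1-1/\alpha})$ in $L^\infty$. The corresponding bounds are $t^{-1/2}$ and $t^{-(N+1)/2}$ in~\cite{CH}, and $t^{N/2-1/\alpha-\delta}$ and $t^{-1/\alpha-\delta}$, for some $\delta>0$, in~\cite{CHN}.

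\item For every real $n>\frac N2$ and every $c\ne0$, one may take $v_0=c\jx^{-n}+\phi$ with $\phi\in\mathcal S(\R^N)$ and $\|\jx^n\phi\|_{L^\infty}<|c|$. Thus every exponent $\nu\in(0,\frac1\alpha-\frac N2)$ occurs in~\eqref{L2}.
\end{enumerate}
\end{rem}

Like the results of~\cite{CH,CHN}, Theorem~\ref{T1} requires $b$ to be large and $v_0$ not to vanish. Our second result removes both requirements for the asymptotics in $L^2$, when $n<\frac N2+1$.

\begin{thm}\label{T2}
Assume~\eqref{ass}, let $\frac N2<n<\frac N2+1$, and let $b>0$ be arbitrary. Suppose
\[
u_0=e^{i\frac{b|x|^2}4}\varphi+\psi,
\]
where $\psi\in\Sigma$ and $\varphi\in C^1(\R^N)$ satisfies $|\varphi|+\jx|\nabla\varphi|\lesssim\jx^{-n}$. Then there exist $C,\delta>0$ such that the solution of~\eqref{NLS} satisfies
\begin{equation}\label{main2}
\|u(t)-z_\varphi(t)\|_{L^2}\le Ct^{-\nu-\delta},\qquad t\ge1 .
\end{equation}
If $\liminf_{|x|\to\infty}|x|^n|\varphi(x)|>0$, then~\eqref{L2} holds. If $|x|^n|\varphi(x)|\to c$ as $|x|\to\infty$, then~\eqref{L2lim} holds.
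\end{thm}

\begin{rem}
The perturbation $\psi$ is arbitrary in $\Sigma$, and it does not appear in the profile. As $n\uparrow\frac N2+1$, $\nu$ tends to the exponent in~\eqref{KMS}. Theorem~\ref{T2} gives no information in $L^\infty$, and we do not know whether it extends to $n\ge\frac N2+1$.
\end{rem}

As in~\cite{CW,CN1,CN2,CH,CHN}, we use the pseudo-conformal transformation, which we write as
\begin{equation}\label{PC}
u(t,x)=(1+bt)^{-\frac N2}e^{i\frac{b|x|^2}{4(1+bt)}}\,v\Bigl(s,\frac x{1+bt}\Bigr),\qquad s=\frac{bt}{1+bt}\in[0,1).
\end{equation}
Throughout the paper, $\ep=1/b$ and $\tau=1-s=(1+bt)^{-1}$. Equation~\eqref{NLS} becomes
\begin{equation}\label{NLS1}
\partial_sv=i\ep\Delta v-(1+i\mu)\,g\,|v|^\alpha v,\qquad v(0)=v_0,
\end{equation}
where $g(s)=\ep|\Re\lambda|\tau^{-1-\kappa}$. We set $G(s)=\alpha\int_0^sg=\mathcal G(t)$. If $\Delta v$ is dropped from~\eqref{NLS1}, the solution with initial value $\omega$ is $\Phi(G(s),\omega)$.

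The error in this approximation is governed by $q=\Delta v/v$. Since $|v|$ decays like $\tau^{\kappa/\alpha}$, a bound on $\Delta v$ only gives $|q|\lesssim\tau^{-\kappa/\alpha}$, and this is integrable exactly when $\alpha>\frac2{N+2}$. We prove instead that $q$ is bounded. Low-order derivatives of $\log v$ satisfy damped ordinary differential equations, with a loss of two derivatives. High-order derivatives of $v$ are estimated in $L^2$, with a time-dependent weight comparable to $1/|v|$. They satisfy a linear equation with a potential of size $1/\tau$, which is neither integrable nor small, and in general not dissipative. The key point is that this potential causes almost no growth (Proposition~\ref{Plin}). A given frequency first oscillates fast enough to average out the harmful part of the potential. After a transition of bounded length in $\log\tau$, it follows the ordinary differential equation, which is stable.

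The exchange of weights for derivatives in~\eqref{defY} comes from~\cite{CN1}, and formula~\eqref{fG} below from~\cite{CN2,CH}. The averaging uses a normal form correction of the energy, a classical device~\cite{Shatah}. A corrected energy is also used in~\cite{Shak}, for nonlinear damping near constant solutions on the torus. The variable $\log v$ is used in~\cite{SW} for the final state problem of the conservative equation. The gradient bound in Lemma~\ref{Lgrad} adapts an idea of~\cite{KMS}.

Section~\ref{sPre} contains the local theory and the linear estimate. We estimate the solutions of~\eqref{NLS1} in Section~\ref{sEst}, and determine their behavior as $s\to1$ in Section~\ref{sAsy}. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{sT1} and~\ref{sT2}.

\section{Preliminary}\label{sPre}

We assume~\eqref{ass} from now on. We write $F(\zeta)=|\zeta|^\alpha\zeta$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^N)}$. The following facts are classical~\cite{Kato,Tsu}; see also~\cite[Proposition~2.1]{CH}. Global existence follows from the decrease of the $L^2$ norm, and the smooth factor $g$ does not affect the proofs.

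\begin{prop}\label{GWP}
Let $r=4(\alpha+2)/(N\alpha)$. For $u_0\in L^2$, problem~\eqref{NLS} has a unique solution in $C([0,\infty),L^2)\cap L^r_{\rm loc}([0,\infty),L^{\alpha+2})$. It depends continuously on $u_0$ in $L^2$, and $H^1$ and $H^2$ regularity are propagated. The same holds for~\eqref{NLS1} on $[0,1)$. If $u_0=e^{ib|x|^2/4}v_0$, the two solutions are related by~\eqref{PC}.
\end{prop}

We next give weighted versions of the Sobolev and Gagliardo-Nirenberg inequalities. Let $\rho\in C^1(\R^N)$ satisfy
\begin{equation}\label{adm}
\rho\ge1,\qquad|\nabla\rho|\le\rho/\jx .
\end{equation}
Given $0\le j\le\ell$, we set $S=m+j$, $\vartheta=(n-n_j)/S\ge0$, and
\[
a_k(v)=\|\rho^{\,n-\vartheta k}\nabla^kv\|_{2S/k},\qquad0\le k\le S .
\]
Thus $a_0=\|\rho^nv\|_\infty$ and $a_S=\|\rho^{n_j}\nabla^Sv\|_2$. If $k_1+\dots+k_r=S$, H\"older's inequality gives
\begin{equation}\label{Hol}
\Bigl\|\rho^{\,n_j+(r-1)n}\prod_{i=1}^r|\nabla^{k_i}v_i|\Bigr\|_2\le\prod_{i=1}^ra_{k_i}(v_i).
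\end{equation}

\begin{lem}\label{LGN}
Assume~\eqref{nm} and~\eqref{adm}. There is a constant $C=C(N,n,m)$ such that, for all $v\in H^{m+\ell}$,
\begin{align}
\|\rho^n\nabla^kv\|_\infty&\le C(\|\rho^nv\|_\infty+\|\rho^n\nabla^mv\|_2),&&0\le k\le4,\label{Sob}\\
a_k&\le C(a_0+a_S),&&0\le k\le S,\label{GN1}\\
a_k&\le C(a_0+a_1)^{\frac{S-k}{S-1}}(a_0+a_1+a_S)^{\frac{k-1}{S-1}},&&1\le k\le S.\label{GN2}
\end{align}
\end{lem}

\begin{proof}
On a ball $B$ of radius $1$, the values of $\rho$ are comparable, and
\[
\|v\|_{W^{4,\infty}(B)}\le C(\|v\|_{L^\infty(B)}+\|\nabla^mv\|_{L^2(B)}).
\]
This proves~\eqref{Sob}.

For the other two estimates, let $\chi\in C_c^\infty(\R^N)$ with $0\le\chi\le1$ and $\chi(0)=1$. For $L\ge1$, put $\eta=\chi(x/L)\rho^{-\vartheta}$ and $\tilde a_k=\|\rho^n\eta^k\nabla^kv\|_{2S/k}$. These numbers are finite, by the usual Gagliardo-Nirenberg inequality. Fix $1\le k\le S-1$, and let $p=2S/k>2$ and $\omega=\rho^n\eta^k$. Then $|\nabla\omega|\le C\jx^{-1}\rho^n\eta^{k-1}$. If $h$ is a derivative of $v$ of order $k-1$ and $\partial$ is a partial derivative, we integrate by parts (first for smooth $v$, then by density) and find
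\[
\int\omega^p|\partial h|^p\le C\int\rho^n\eta^{k-1}|h|\Bigl[(\omega|\partial h|)^{p-2}\rho^n\eta^{k+1}|\partial^2h|+(\omega|\partial h|)^{p-1}\jx^{-1}\Bigr].
\]
Since $\jx^{-1}\in L^{2S}$, H\"older's inequality yields $\tilde a_k^2\le C\tilde a_{k-1}(\tilde a_{k+1}+\tilde a_k)$. Hence $A_k=\tilde a_0+\dots+\tilde a_k$ satisfies $A_k^2\le CA_{k-1}A_{k+1}$. In other words, $\log A_k+C'k^2$ is a convex sequence for some $C'$, and so
\[
A_k\le CA_i^{\frac{S-k}{S-i}}A_S^{\frac{k-i}{S-i}},\qquad i\in\{0,1\},\quad i\le k\le S .
\]
Taking $k=S-1$ and using $A_S=A_{S-1}+\tilde a_S$ and Young's inequality, we get $A_S\le C(A_i+\tilde a_S)$. We let $L\to\infty$ and apply Fatou's lemma. The case $i=0$ gives~\eqref{GN1} and the case $i=1$ gives~\eqref{GN2}.
\end{proof}

The local theory of~\cite{CN1} requires $n\alpha$ to be large enough, so we give a version adapted to $\Spa$. Set $[v]=\|v\|_\Spa+(\inf_x\jx^n|v(x)|)^{-1}$.

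\begin{prop}\label{LWP}
Assume~\eqref{nm}. If $v_0\in\Spa$ and $[v_0]<\infty$, there exists $\Tma\in(0,1]$ such that the solution of~\eqref{NLS1} belongs to $C([0,\Tma),\Spa)$ and $[v(s)]$ is locally bounded on $[0,\Tma)$. If $\Tma<1$, then $[v(s)]\to\infty$ as $s\uparrow\Tma$.
\end{prop}

\begin{proof}
If $y=e^{it\Delta}y_0$ with $y_0\in\mathcal S(\R^N)$, integration by parts gives
\[
\Bigl|\frac d{dt}\|\jx^{n_j}\nabla^jy\|_2\Bigr|\le C\|\jx^{n_{j+1}}\nabla^{j+1}y\|_2,\qquad 0\le j<\ell,
\]
while $\|\nabla^\ell y\|_2$ is constant. By density, $e^{it\Delta}$ is a $C_0$ group for the norm $\sum_{j=0}^\ell\|\jx^{n_j}\nabla^jy\|_2$. Applied to $y_0=\nabla^mv$ with $v\in\Spa$, this controls the $L^2$ terms of $\|e^{it\Delta}v\|_\Spa$. Next, we write $e^{it\Delta}v-v=i\int_0^t\Delta e^{it'\Delta}v\,dt'$ and use~\eqref{Sob} with the bounded weight $\rho=\jx/\langle x/L\rangle$. Applying Gronwall's lemma and letting $L\to\infty$, we obtain $\|\jx^n(e^{it\Delta}v-v)\|_\infty\le C|t|\,\|v\|_\Spa$ for $|t|\le1$. Thus $e^{it\Delta}$ is a $C_0$ group on $\Spa$.

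The real derivatives of $F$ satisfy
\begin{equation}\label{Fr}
|F^{(r)}(\zeta)|\le C_r|\zeta|^{\alpha+1-r},\qquad\zeta\ne0 .
\end{equation}
If $[v]\le M$, it follows that $|F^{(r)}(v)|\le C(M)\jx^{(r-1)n}$ for $1\le r\le m+\ell+1$. For $h\in\Spa$ and $|\beta|=m+j$, $D^\beta(F'(v)h)$ is a sum of terms $F^{(r)}(v)(D^{\beta_1}h,D^{\beta_2}v,\dots,D^{\beta_r}v)$ with $\sum\beta_i=\beta$. Hence~\eqref{Hol} and~\eqref{GN1}, with $\rho=\jx$, show that $\|F'(v)h\|_\Spa\le C(M)\|h\|_\Spa$. Note that $F'(v)v=(\alpha+1)F(v)$, and that $[v+h]\le2M$ if $\|h\|_\Spa\le\frac1{2M}$ and $M\ge1$. Therefore $F$ is bounded and Lipschitz, with values in $\Spa$, on the ball of center $v$ and radius $\frac1{2M}$, with constants depending only on $M$. The result now follows from the contraction principle applied to Duhamel's formula, and from the uniqueness in Proposition~\ref{GWP}.
\end{proof}

We come to the main linear estimate. In integrals with respect to $s'$, we write $\tau'=1-s'$.

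\begin{prop}\label{Plin}
Let $0<\ep\le1$, $0<T<1$ and $M\ge1$. Let $c_1,c_2\in C^1([0,T]\times\R^N,\C)$ satisfy
\begin{equation}\label{H1}
\Re c_1\le0,\qquad|c_1|+|c_2|+|\nabla c_1|+|\nabla c_2|+\tau|\partial_sc_2|\le M/\tau .
\end{equation}
Suppose that, for every $x\in\R^N$, the solutions of $\zeta'=c_1(s,x)\zeta+c_2(s,x)\overline\zeta$ satisfy
\begin{equation}\label{H2}
|\zeta(s)|\le M|\zeta(s')|,\qquad0\le s'\le s\le T .
\end{equation}
If $y\in C([0,T],L^2)$ and $H\in L^1((0,T),L^2)$ satisfy
\begin{equation}\label{lin}
\partial_sy=i\ep\Delta y+c_1y+c_2\overline y+H,
\end{equation}
then, for $0\le s\le T$ and with $C=C(N,M)$,
\begin{equation}\label{linest}
\|y(s)\|_2\le C\Bigl(\|y(0)\|_2+\int_0^s\|H\|_2\,ds'+\sqrt\ep\int_0^s\|y\|_2\,\frac{ds'}{\tau'}\Bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $\chi$ be real, smooth and radial, with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Let $P_0$ be the Fourier multiplier with symbol $\chi(\sqrt\ep\,\xi)$ and, for $k\ge1$, let $P_k$ have symbol $\chi(2^{-k}\sqrt\ep\,\xi)-\chi(2^{1-k}\sqrt\ep\,\xi)$. These operators commute with complex conjugation, and $\sum_k\|P_ky\|_2^2$ is equivalent to $\|y\|_2^2$. The function $h=P_ky$ solves~\eqref{lin} with $H$ replaced by
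\[
H_k=P_kH+[P_k,c_1]y+[P_k,c_2]\overline y .
\]
The first absolute moment of the kernel of $P_k$ is at most $C2^{-k}\sqrt\ep$. Therefore
\[
\|H_k\|_2\le\|P_kH\|_2+C2^{-k}\sqrt\ep\,\tau^{-1}\|y\|_2 .
\]
By Minkowski's inequality in $\ell^2$, it suffices to prove that
\begin{equation}\label{claim}
\|h(s_2)\|_2\le C\Bigl(\|h(s_1)\|_2+\int_{s_1}^{s_2}\|H_k\|_2\,ds\Bigr),\qquad s_1\le s_2,
\end{equation}
with $C$ independent of $k$. We do this on each of three consecutive time intervals.

\smallskip\noindent{\it The interval $4^k\tau\ge8M$.}
It is empty if $k=0$, so the spectrum of $h$ lies in $\{2^{k-1}\le\sqrt\ep|\xi|\le2^{k+1}\}$. By~\eqref{H1},
\begin{equation}\label{en1}
\frac d{ds}\|h\|_2^2\le2\Re\int\overline{c_2}\,h^2+2\|h\|_2\|H_k\|_2 .
\end{equation}
Set $h_*=(\ep\Delta)^{-1}h$ and $Q=\int\overline{c_2}\,hh_*$. Then $\|h_*\|_2\le4^{1-k}\|h\|_2$, so that $|Q|\le\frac12\|h\|_2^2$. The function $B=\partial_sh-i\ep\Delta h$ has its spectrum in the same annulus as $h$, and $\|B\|_2\le M\tau^{-1}\|h\|_2+\|H_k\|_2$. Using $\partial_sh_*=ih+(\ep\Delta)^{-1}B$ and integrating by parts, we find
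\[
\begin{split}
Q'={}&2i\int\overline{c_2}\,h^2+i\ep\int\nabla\overline{c_2}\cdot(h\nabla h_*-h_*\nabla h)\\
&+\int\partial_s\overline{c_2}\,hh_*+\int\overline{c_2}\,\bigl(Bh_*+h(\ep\Delta)^{-1}B\bigr).
\end{split}
\]
The last three terms are bounded by
\[
C(2^{-k}\tau^{-1}+4^{-k}\tau^{-2})\|h\|_2^2+C\|h\|_2\|H_k\|_2 .
\]
The imaginary part of the first term is the first term on the right of~\eqref{en1}. Hence $\mathcal E=\|h\|_2^2-\Im Q$, which is equivalent to $\|h\|_2^2$, satisfies
\[
\mathcal E'\le C(2^{-k}\tau^{-1}+4^{-k}\tau^{-2})\mathcal E+C\mathcal E^{1/2}\|H_k\|_2 .
\]
The integral of $2^{-k}\tau^{-1}+4^{-k}\tau^{-2}$ over $4^{-k}\le\tau\le1$ is bounded independently of $k$, and~\eqref{claim} follows.

\smallskip\noindent{\it The interval $1\le4^k\tau\le8M$.}
Here $\frac d{ds}\|h\|_2\le M\tau^{-1}\|h\|_2+\|H_k\|_2$, which gives~\eqref{claim} with $C=(8M)^M$.

\smallskip\noindent{\it The interval $4^k\tau\le1$.}
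We regard $i\ep\Delta h+H_k$ as a source term in the ordinary differential equation. Since $\|\ep\Delta h\|_2\le4^{k+1}\|h\|_2$, \eqref{H2} yields
\[
\|h(s_2)\|_2\le M\|h(s_1)\|_2+M\int_{s_1}^{s_2}\bigl(4^{k+1}\|h\|_2+\|H_k\|_2\bigr)ds .
\]
The length of the interval is at most $4^{-k}$, so~\eqref{claim} holds with $C=Me^{4M}$.
\end{proof}

\section{Estimates for~\eqref{NLS1}}\label{sEst}

In this section and the next, we assume~\eqref{nm}, \eqref{IV} and $0<\ep\le1$, and $v$ is the solution of Proposition~\ref{LWP}. Constants depend only on $N,\alpha,\lambda,n,m,K$. In particular, they do not depend on $\ep$.

Since $v$ does not vanish, we may write $v=e^w$ with $w=w_1+iw_2$ continuous. By~\eqref{nm} and the equation, the spatial derivatives of $w$ of order $\le4$ are continuous, and those of order $\le2$ are $C^1$ in $s$. We set
\[
q=\frac{\Delta v}v=\Delta w+\nabla w\cdot\nabla w,\qquad W=g|v|^\alpha,\qquad\theta=w_2-\mu w_1 .
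\]
Equation~\eqref{NLS1} reads $\partial_sw=i\ep q-(1+i\mu)W$, that is,
\begin{equation}\label{weq}
\partial_sw_1=-W-\ep\Im q,\qquad\partial_s\theta=\ep(\Re q+\mu\Im q).
\end{equation}
The first equation gives $\partial_s|v|^{-\alpha}=\alpha g+\alpha\ep|v|^{-\alpha}\Im q$, and so
\begin{equation}\label{fG}
|v|^{-\alpha}=(1+f)|v_0|^{-\alpha}+G,\qquad f=\alpha\ep\int_0^s|v_0|^\alpha|v|^{-\alpha}\Im q\,ds' .
\end{equation}
Note also that $\tau g=\frac\kappa\alpha G+\ep|\Re\lambda|$, so that
\begin{equation}\label{gG}
\frac g{1+G}\le\frac{C_0}\tau,\qquad G\le C\tau^{-\kappa}|\log\tau| .
\end{equation}

We now define the weight. Let $\sigma=(1-\kappa)/12$, and fix $\Gamma\ge1$ so large that
\begin{equation}\label{Gam}
\frac1{1+\Gamma r}\le\frac1{1+2K^\alpha r^{n\alpha}}+\frac\sigma{C_0}\qquad\text{for all }r>0 .
\end{equation}
This is possible because the right-hand side exceeds $1$ for small $r$. Set
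\[
R=(1+G)^{\frac1{n\alpha}},\qquad\rho=\Gamma\jx+R,\qquad E(s)=1+\sum_{j=0}^\ell\|\rho^{n_j}\nabla^{m+j}v(s)\|_2 .
\]
For every $s$, $\rho$ satisfies~\eqref{adm} and $|\nabla\rho|+|\Delta\rho|\le C$. Moreover, $E(0)\le C$.

\begin{lem}\label{Lrho}
If $\|f(s)\|_\infty\le\frac12$, then at time $s$
\begin{equation}\label{rho}
\frac1C\le\rho^n|v|\le C,\qquad W\le\frac C\tau,\qquad0\le n\frac{\partial_s\rho}\rho\le W+\frac\sigma\tau .
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{fG} and~\eqref{IV},
\[
\tfrac12K^{-\alpha}\jx^{n\alpha}+G\le|v|^{-\alpha}\le2K^\alpha\jx^{n\alpha}+G .
\]
Together with~\eqref{gG}, this gives the first two estimates. With $r=\jx/R$, we also have
\[
W\ge\frac g{1+G}\,\frac1{1+2K^\alpha r^{n\alpha}},\qquad n\frac{\partial_s\rho}\rho=\frac g{1+G}\,\frac1{1+\Gamma r}.
\]
The last estimate then follows from~\eqref{gG} and~\eqref{Gam}.
\end{proof}

\begin{prop}\label{Pglob}
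There exists $\ep_1>0$ such that if $\ep\le\ep_1$, then $\Tma=1$ and
\begin{equation}\label{glob}
\|f(s)\|_\infty\le\tfrac14,\qquad\|q(s)\|_\infty\le C,\qquad E(s)\le C\tau^{-2\sigma}
\end{equation}
for $0\le s<1$.
\end{prop}

\begin{proof}
Suppose that $0<T<\Tma$ and
\begin{equation}\label{boot}
\|f(s)\|_\infty\le\tfrac12,\qquad E(s)\le\ep^{-1/8}\tau^{-2\sigma}\qquad\text{on }[0,T].
\end{equation}
We will prove that~\eqref{glob} holds on $[0,T]$ if $\ep\le\ep_1$, with $\ep_1$ and $C$ independent of $T$. This is sufficient. Indeed, for small $\ep$ the inequalities in~\eqref{boot} are strict at $s=0$, and they are strictly improved by~\eqref{glob}. By continuity, \eqref{glob} then holds on $[0,\Tma)$. If $\Tma<1$, then~\eqref{glob} and~\eqref{rho} show that $[v(s)]$ is bounded, which contradicts Proposition~\ref{LWP}.

\Step1 {\it Estimate of $f$.}
Let $Z_k=|\nabla^kv|/|v|$. By~\eqref{rho}, $Z_k$ is comparable to $\rho^n|\nabla^kv|$. Thus~\eqref{Sob} and~\eqref{GN1}, with $j=0$, give
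\begin{equation}\label{Zk}
\|Z_k\|_\infty+\|Z_k\|_{2m/k}\le CE,\qquad1\le k\le4 .
\end{equation}
In particular, $\|Z_k\|_{2m}\le CE$. Since
\[
|q|\le CZ_2,\quad|\nabla q|\le C(Z_3+Z_1Z_2),\quad|\nabla^2q|\le C(Z_4+Z_1Z_3+Z_2^2+Z_1^2Z_2),
\]
we deduce from~\eqref{boot} that, for small $\ep$,
\begin{equation}\label{qest}
\ep\bigl(\|q\|_{W^{2,\infty}}+\|\nabla q\|_{2m}\bigr)\le C\ep E^3\le\sqrt\ep\,\tau^{-6\sigma}.
\end{equation}
Moreover, $|v_0|^\alpha|v|^{-\alpha}\le C(1+G)$ and $\kappa+6\sigma<1$. Hence~\eqref{fG}, \eqref{gG} and~\eqref{qest} yield $\|f\|_\infty\le C\sqrt\ep\le\frac14$ for small $\ep$.

\Step2 {\it Low-order derivatives.}
We differentiate~\eqref{weq} and use $\nabla W=\alpha W\nabla w_1$:
\begin{align*}
\partial_s\nabla w_1+\alpha W\nabla w_1&=-\ep\nabla\Im q,\\
\partial_s\nabla^2w_1+\alpha W\nabla^2w_1&=-\alpha^2W\,\nabla w_1\otimes\nabla w_1-\ep\nabla^2\Im q .
\end{align*}
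The initial values are controlled by~\eqref{Zk}, since $E(0)\le C$. As $W\ge0$, the first equation gives $|\nabla w_1(s)|\le|\nabla w_1(0)|+\ep\int_0^s|\nabla q|$. By~\eqref{qest}, $\nabla w_1$ is bounded in $L^\infty\cap L^{2m}$. In the second equation we use
\[
\int_0^s\alpha W(s')\exp\Bigl(-\int_{s'}^s\alpha W\Bigr)ds'\le1,
\]
and we conclude that $\nabla^2w_1$ is bounded in $L^\infty$. The same bounds for $\nabla\theta$ and $\nabla^2\theta$ follow directly from~\eqref{weq} and~\eqref{qest}. Since $|\nabla w|=Z_1$, we have proved that
\begin{equation}\label{low}
\|Z_1\|_\infty+\|Z_1\|_{2m}+\|\nabla^2w\|_\infty+\|q\|_\infty\le C .
\end{equation}

\Step3 {\it The equation for the high-order derivatives.}
Let $0\le j\le\ell$ and $|\beta|=S=m+j$. By the chain rule, \eqref{Fr} and~\eqref{rho},
\[
D^\beta F(v)=\Bigl(1+\frac\alpha2\Bigr)|v|^\alpha D^\beta v+\frac\alpha2|v|^\alpha e^{2iw_2}D^\beta\overline v+\Pi,
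\]
where
\begin{equation}\label{Pi}
g|\Pi|\le\frac C\tau\sum\rho^{(r-1)n}\prod_{i=1}^r|\nabla^{k_i}v| .
\end{equation}
The sum is over $r\ge2$ and $k_i\ge1$ with $k_1+\dots+k_r=S$. Therefore $y=\tau^\sigma\rho^{n_j}D^\beta v$ solves~\eqref{lin} with
\begin{gather*}
c_1=-d-i\mu W-(1+i\mu)\frac\alpha2W,\qquad c_2=-(1+i\mu)\frac\alpha2We^{2iw_2},\\
d=W+\frac\sigma\tau-n_j\frac{\partial_s\rho}\rho,\\
H=-i\ep\tau^\sigma\bigl(2\nabla\rho^{n_j}\cdot\nabla D^\beta v+(\Delta\rho^{n_j})D^\beta v\bigr)-(1+i\mu)\tau^\sigma\rho^{n_j}g\,\Pi .
\end{gather*}
We check the assumptions of Proposition~\ref{Plin}. By~\eqref{rho}, $0\le d\le C/\tau$, so that $\Re c_1\le0$. We also have $|\nabla w|\le C$, $|\partial_sw|\le C/\tau$, $g'/g=(1+\kappa)/\tau$ and $|\nabla(\partial_s\rho/\rho)|\le\partial_s\rho/\rho$. Hence~\eqref{H1} holds.

Let now $\zeta'=c_1\zeta+c_2\overline\zeta$, and set $h=e^{-iw_2}\zeta$. Since $\partial_sw_2=\ep\Re q-\mu W$, we find
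\[
h'=-dh-(1+i\mu)\alpha W\,\Re h-i\ep(\Re q)h .
\]
By~\eqref{low}, $h_1=\Re h$ and $h_2=\Im h-\mu\Re h$ satisfy
\[
h_1'=-(d+\alpha W)h_1+O(|h|),\qquad h_2'=-dh_2+O(|h|).
\]
Thus $(h_1^2+h_2^2)'\le C(h_1^2+h_2^2)$, and~\eqref{H2} follows. The constant $M$ so obtained does not depend on $\ep$ or $T$.

\Step4 {\it Estimate of $E$.}
Set $Y=\tau^\sigma E$. The first term of $H$ vanishes if $j=\ell$. If $j<\ell$, then $|\nabla\rho^{n_j}|\le C\rho^{n_{j+1}}$ and $|\Delta\rho^{n_j}|\le C\rho^{n_j}$, so the $L^2$ norm of this term is at most $CY$.

For the second term, we use the notation of Lemma~\ref{LGN}. By~\eqref{rho} and~\eqref{low}, $a_0\le C$ and $a_1\le C\|Z_1\|_{2S}\le C$. Since $a_S\le E$, \eqref{GN2} gives $a_k\le CE^{(k-1)/(S-1)}$. As $r\ge2$ in~\eqref{Pi}, it follows from~\eqref{Hol} that
\[
\|\rho^{n_j}g\,\Pi\|_2\le C\tau^{-1}E^{\frac{S-2}{S-1}}\le C\tau^{-1}E^{1-\delta},\qquad\delta=\frac1{m+\ell}.
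\]
Consequently,
\[
\|H\|_2\le CY+C\tau^{-1+\sigma\delta}Y^{1-\delta}\le C\tau^{-1+\sigma\delta}(1+Y).
\]
We apply~\eqref{linest} and sum over $j$ and $\beta$, which gives
\[
1+Y(s)\le C+C\int_0^s\Bigl((\tau')^{-1+\sigma\delta}+\frac{\sqrt\ep}{\tau'}\Bigr)(1+Y)\,ds' .
\]
By Gronwall's lemma, $Y\le C\tau^{-C\sqrt\ep}$, and so $Y\le C\tau^{-\sigma}$ for small $\ep$. Thus $E\le C\tau^{-2\sigma}$, and~\eqref{glob} is proved.
\end{proof}

\section{Asymptotics for~\eqref{NLS1}}\label{sAsy}

\begin{prop}\label{Pasy}
Let $\ep\le\ep_1$. There is a continuous function $\omega_0$, with $|\omega_0/v_0-1|\le C\ep$ and $\omega_0/v_0\to1$ as $|x|\to\infty$, such that $\tilde v=\Phi(G,\omega_0)$ satisfies
\begin{equation}\label{asyv}
|v-\tilde v|\le C\ep\tau\,|\tilde v|\qquad\text{on }[0,1)\times\R^N .
\end{equation}
\end{prop}

\begin{proof}
Integrating by parts and using~\eqref{gG}, we have
\[
\int_s^1G\,ds'=\tau G(s)+\frac{\alpha\tau^2g(s)}{1-\kappa}\le C\tau(1+G(s)).
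\]
Since $q$ is bounded, \eqref{fG} and~\eqref{weq} show that $f$ and $\theta$ converge uniformly, as $s\uparrow1$, to continuous functions $f_0$ and $\theta_0$. More precisely, $|f_0|\le\frac14$ and
\begin{equation}\label{conv}
|f-f_0|\le C\ep\tau(1+G|v_0|^\alpha),\qquad|\theta-\theta_0|\le C\ep\tau .
\end{equation}
We define $\omega_0$ by
\[
|\omega_0|^\alpha=\frac{|v_0|^\alpha}{1+f_0},\qquad\omega_0=|\omega_0|^{1+i\mu}e^{i\theta_0}.
\]
Then~\eqref{Phi} gives
\[
|\tilde v|^{-\alpha}=(1+f_0)|v_0|^{-\alpha}+G,\qquad\tilde v=|\tilde v|^{1+i\mu}e^{i\theta_0},
\]
while $v=|v|^{1+i\mu}e^{i\theta}$. Both $|v|^{-\alpha}$ and $|\tilde v|^{-\alpha}$ are at least $\frac12(|v_0|^{-\alpha}+G)$. By~\eqref{fG} and~\eqref{conv}, their difference is at most $C\ep\tau(|v_0|^{-\alpha}+G)$ in absolute value. Hence $\bigl|\log|v|-\log|\tilde v|\bigr|\le C\ep\tau$. Together with the bound on $\theta-\theta_0$, this shows that $v/\tilde v=e^{O(\ep\tau)}$. Estimate~\eqref{asyv} follows, and the choice $s=0$ gives the bound on $\omega_0/v_0$.

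Finally, for every $s<1$, $q(s)\in L^m\cap W^{1,\infty}$ by~\eqref{Zk} and~\eqref{qest}. Thus $q(s,x)\to0$ as $|x|\to\infty$. By dominated convergence, $f_0(x)\to0$ and $\theta_0(x)-\theta(0,x)\to0$, so that $\omega_0/v_0\to1$.
\end{proof}

The next lemma gives the size of the profile in $L^2$.

\begin{lem}\label{Lprof}
Let $n>\frac N2$, let $\omega$ be measurable with $|\omega|\lesssim\jx^{-n}$, and set
\[
I(A)=A^{\frac{2n-N}{n\alpha}}\|\Phi(A,\omega)\|_2^2,\qquad A>0 .
\]
Then $I$ is bounded. If $\liminf_{|x|\to\infty}|x|^n|\omega(x)|>0$, then $\liminf_{A\to\infty}I(A)>0$. If $|x|^n|\omega(x)|\to c$ as $|x|\to\infty$, then $I(A)$ converges to the right-hand side of~\eqref{L2lim} as $A\to\infty$.
\end{lem}

\begin{proof}
With $\Lambda=A^{1/(n\alpha)}$, the change of variables $x=\Lambda y$ gives
\[
I(A)=\int_{\R^N}\Bigl(\frac{\Lambda^{n\alpha}|\omega(\Lambda y)|^\alpha}{1+\Lambda^{n\alpha}|\omega(\Lambda y)|^\alpha}\Bigr)^{\frac2\alpha}dy .
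\]
The integrand is at most $\min\{1,C|y|^{-2n}\}$, which is integrable. The conclusions follow from Fatou's lemma and dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{sT1}

Let $b_1=1/\ep_1$ and $b\ge b_1$, and let $\omega_0$ be given by Proposition~\ref{Pasy}. The transformation~\eqref{PC} maps $v$ to $u$ and $\tilde v$ to $z_{\omega_0}$. Since $\ep\tau=[b(1+bt)]^{-1}$, estimate~\eqref{asyv} is precisely~\eqref{main}. In particular, $\|u(t)\|_p/\|z_{\omega_0}(t)\|_p\to1$ as $t\to\infty$, for $p=2$ and $p=\infty$. Now
\[
\|z_{\omega_0}(t)\|_\infty^{-\alpha}=(1+bt)^{1-\kappa}\bigl(\|\omega_0\|_\infty^{-\alpha}+\mathcal G(t)\bigr)\sim\frac{\alpha|\Re\lambda|}\kappa\,t,
\]
which proves~\eqref{Linf}. Furthermore, $\|z_{\omega_0}(t)\|_2=\|\Phi(\mathcal G(t),\omega_0)\|_2$, $\mathcal G(t)$ is asymptotic to a positive multiple of $t^\kappa$, and $\kappa\frac{2n-N}{n\alpha}=2\nu$. Since $\omega_0/v_0\to1$ at infinity, \eqref{L2} and~\eqref{L2lim} follow from Lemma~\ref{Lprof}.\qed

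\section{Proof of Theorem~\ref{T2}}\label{sT2}

In this section $b>0$ is fixed, and constants may depend on $b$, $\varphi$ and $\psi$. The function $v_0=\varphi+e^{-ib|x|^2/4}\psi$ satisfies
\begin{equation}\label{v0}
v_0\in H^1,\qquad|x|(v_0-\varphi)\in L^2 .
\end{equation}
Let $v\in C([0,1),H^1)$ be the corresponding solution of~\eqref{NLS1}.

\begin{lem}\label{Lgrad}
There is a constant $C$ such that $\|\nabla v(s)\|_2\le C/\tau$ for $0\le s<1$.
\end{lem}

\begin{proof}
The constants below depend on $v_0$ only through a bound on $\|v_0\|_{H^1}$. By Proposition~\ref{GWP} and weak lower semicontinuity, we may therefore assume $v_0\in H^2$, which justifies the calculations. Set
\[
\phi=|v|^{1+\frac\alpha2},\qquad P=\|\phi\|_2^2,\qquad\mathcal E=\ep\|\nabla v\|_2^2+\frac{2\mu}{\alpha+2}\,gP .
\]
We have $\frac d{ds}\|v\|_2^2=-2gP$, so that $\|v\|_2\le C$ and $\int_0^1gP\,ds\le C$. Moreover,
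\[
\mathcal E'=\frac{2\mu}{\alpha+2}\,g'P-2\ep g\,\Re\int\nabla\overline v\cdot\nabla F(v)-2\mu g^2\int|v|^{2\alpha+2},
\]
and $\Re\,\nabla\overline v\cdot\nabla F(v)\ge(1+\alpha)|v|^\alpha\bigl|\nabla|v|\bigr|^2\ge c|\nabla\phi|^2$ with $c>0$. Let $a=N\alpha/4$. Since $1+\kappa=2(1-a)$, we have $g^{1/(1-a)}=C\tau^{-2}$. The inequalities of H\"older, Gagliardo-Nirenberg and Young give, for every $\eta>0$,
\[
g\int|v|^{2\alpha+2}\le g\|v\|_2^\alpha\|\phi\|_{\frac4{2-\alpha}}^2\le Cg\|\nabla\phi\|_2^{2a}P^{1-a}\le\eta\|\nabla\phi\|_2^2+C_\eta\tau^{-2}P .
\]
Taking $\eta$ small and using $g'\le Cg/\tau$, we obtain $\mathcal E'\le C\tau^{-2}gP$. Hence $\mathcal E\le C\tau^{-2}$. Finally,
\[
gP\le Cg\|\nabla v\|_2^{2a}\le\eta\|\nabla v\|_2^2+C_\eta\tau^{-2},
\]
and the result follows by taking $\eta$ small again.
\end{proof}

The nonlinearity need not be monotone. It does, however, satisfy a one-sided Lipschitz estimate whose constant involves only one of the two arguments.

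\begin{lem}\label{Lone}
There is a constant $C$ such that, for all $\zeta_1,\zeta_2\in\C$,
\[
-\Re\bigl[(1+i\mu)(F(\zeta_1)-F(\zeta_2))(\overline{\zeta_1}-\overline{\zeta_2})\bigr]\le C|\zeta_2|^\alpha|\zeta_1-\zeta_2|^2 .
\]
\end{lem}

\begin{proof}
If $\zeta_1=1$, the left-hand side tends to $-1$ as $\zeta_2\to0$. By homogeneity and gauge invariance, there exists $L\ge1$ such that it is nonpositive whenever $|\zeta_1|\ge L|\zeta_2|$. If $|\zeta_1|\le L|\zeta_2|$, then $|F(\zeta_1)-F(\zeta_2)|\le C|\zeta_2|^\alpha|\zeta_1-\zeta_2|$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T2}$]
Let $\tilde v=\Phi(G,\varphi)$ and $h=v-\tilde v$, so that
\[
\partial_sh=i\ep\Delta v-(1+i\mu)g\,(F(v)-F(\tilde v)).
\]
The map $\zeta\mapsto\Phi(A,\zeta)$ is Lipschitz, uniformly in $A\ge0$. Therefore $|\nabla\tilde v|\le C\jx^{-n-1}$.

Fix $s_*$ close to $1$, and set
\[
\tau_*=1-s_*,\qquad\Lambda=\tau_*^{-\frac\kappa{n\alpha}},\qquad\gamma=n-\frac N2\in(0,1),\qquad r=\Lambda^{1-\eta},
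\]
where $0<\eta<1-\gamma$ will be chosen small. Then $G(s_*)$ is comparable to $\Lambda^{n\alpha}$, and $\Lambda^{-\gamma}=\tau_*^\nu$. To prove~\eqref{main2}, it thus suffices to find $\delta'>0$, independent of $s_*$, such that
\begin{equation}\label{goal}
\|h(s_*)\|_2\le C\Lambda^{-\gamma-\delta'}.
\end{equation}

\Step1 {\it The region $|x|\ge2r$.}
Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ for $|x|\le r$, $\chi=1$ for $|x|\ge2r$, and $|\nabla\chi|\le C/r$. Set $X=\|\chi h\|_2^2$. By~\eqref{v0}, $X(0)\le Cr^{-2}$. Since $\nabla h=\nabla v-\nabla\tilde v$,
\[
\Re\int i\Delta v\,\chi^2\overline h=\Re\int i\nabla v\cdot\bigl(\chi^2\nabla\overline{\tilde v}-2\chi\overline h\,\nabla\chi\bigr).
\]
On the support of $\chi$, we have $|\tilde v|^\alpha\le C(r^{n\alpha}+G)^{-1}$. Moreover, $\|\chi\nabla\tilde v\|_2\le Cr^{-1-\gamma}$. Lemmas~\ref{Lgrad} and~\ref{Lone} therefore yield
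\[
X'\le\frac{Cg}{r^{n\alpha}+G}\,X+\frac C\tau\bigl(r^{-1-\gamma}+r^{-1}X^{1/2}\bigr).
\]
Now
\[
\int_0^{s_*}\frac{g\,ds}{r^{n\alpha}+G}=\frac1\alpha\log\Bigl(1+\frac{G(s_*)}{r^{n\alpha}}\Bigr)\le C+n\eta\log\Lambda .
\]
By Gronwall's lemma, there is a constant $C_1$, independent of $\eta$, such that $X_*=\sup_{[0,s_*]}X$ satisfies
\[
X_*\le C\Lambda^{C_1\eta}(\log\Lambda)\bigl(r^{-1-\gamma}+r^{-1}X_*^{1/2}\bigr).
\]
It follows that $X_*\le C\Lambda^{2C_1\eta}(\log\Lambda)^2\Lambda^{-(1-\eta)(1+\gamma)}$. Since $1+\gamma>2\gamma$, we can fix $\eta>0$ so small that
\begin{equation}\label{ext}
\|h(s_*)\|_{L^2(|x|\ge2r)}\le C\Lambda^{-\gamma-\delta_1}\qquad\text{for some }\delta_1>0 .
\end{equation}

\Step2 {\it The region $|x|\le2r$.}
We show that $v$ and $\tilde v$ are both negligible there. Let
\[
A=\Lambda^{-n}r^{\frac N2}=\Lambda^{-\gamma-\frac{N\eta}2}.
\]
Since $|\tilde v|\le G^{-1/\alpha}$, we have $\|\tilde v(s_*)\|_{L^2(|x|\le2r)}\le CA$.

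Let $\tilde\chi(x)=1-\chi(x/2)$ and $I=\|\tilde\chi v\|_2$. By H\"older's inequality, $\int\tilde\chi^2|v|^{\alpha+2}\ge cr^{-N\alpha/2}I^{\alpha+2}$. On the time interval $\tau_*\le\tau\le2\tau_*$, we have $g\ge c\tau_*^{-1}\Lambda^{n\alpha}$. We multiply~\eqref{NLS1} by $\tilde\chi^2\overline v$, take the real part, integrate, and use Lemma~\ref{Lgrad}. On this interval, and wherever $I>0$, we obtain
\[
\tau_*I'\le Cr^{-1}-cA^{-\alpha}I^{1+\alpha}.
\]
If $C_2$ is large enough, it follows that $\tau_*I'\le-\frac c2A^{-\alpha}I^{1+\alpha}$ whenever $I\ge C_2(A+r^{-1})$. Consequently, if $I\le C_2(A+r^{-1})$ at some time of the interval, this bound persists up to $s_*$. Otherwise, $(I^{-\alpha})'\ge\frac{c\alpha}{2\tau_*}A^{-\alpha}$ on the whole interval, whose length is $\tau_*$, and so $I(s_*)\le CA$. In both cases,
\begin{equation}\label{int}
\|h(s_*)\|_{L^2(|x|\le2r)}\le C\bigl(\Lambda^{-\gamma-\frac{N\eta}2}+\Lambda^{-1+\eta}\bigr).
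\end{equation}

Since $\eta<1-\gamma$, estimates~\eqref{ext} and~\eqref{int} imply~\eqref{goal}, hence~\eqref{main2}. The remaining statements follow from~\eqref{main2} and Lemma~\ref{Lprof}, as in Section~\ref{sT1}.
\end{proof}

\end{document}
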